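\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\G}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{\bf The optimal stability exponent for the surface impedance
of a Lipschitz obstacle by far field measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a $C^{0,s}$ surface impedance on a Lipschitz
obstacle of slope $M$ in $\R^3$ from the far field of one plane wave. An
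error $\eps$ in the data produces an error of at most
$|\log\eps|^{-s\theta+o(1)}$, where $\theta=\frac2\pi\arctan\frac1M$, for all
incident directions outside a set of Hausdorff dimension at most one, which
depends on the true impedance. No direction has to be excluded for
polyhedra. Examples with real impedances show that the exponent is optimal.
\end{abstract}

\section{Introduction}
Let $D\subset\R^3$ be a known obstacle, which is sound-soft on a portion
$\G_D$ of its boundary and carries a coating of impedance $\lambda$ on the
remaining portion $\G_I$. A plane wave with wave number $k>0$ and direction
$\omega\in\Sp$ generates a total field $u=e^{ikx\cdot\omega}+u^s$ such that
\begin{equation}\label{Sc}
\begin{cases}
\Delta u+k^2u=0&\text{in }D^+=\R^3\setminus\overline D,\\
u=0&\text{on }\G_D,\\
\partial_\nu u+i\lambda u=0&\text{on }\G_I,\\
r(\partial_ru^s-iku^s)\to0&\text{as }r=|x|\to\infty,
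\end{cases}
\end{equation}
where $\nu$ points into $D^+$. The far field pattern $u_\infty$ is defined
by $u^s(x)=r^{-1}e^{ikr}(u_\infty(x/r)+O(1/r))$. We ask how accurately
$\lambda$ is determined when $u_\infty$ is known, for one $\omega$, up to an
error $\eps$. Throughout we write
\[
L=|\log\eps|,\qquad \ell=L/\log L .
\]

Stability was proved by Labreuche \cite{La} for analytic boundaries. Sincich
\cite{Si} obtained the rate $\ell^{-\theta}$, with an unspecified
$\theta>0$, for a $C^{1,1}$ coating and a real Lipschitz impedance
$\lambda\ge\lambda_0>0$. An approach by Carleman estimates is given in
\cite{BCJ}. For Lipschitz obstacles the best estimate we know of is due to
Alessandrini, Sincich and Vessella \cite{ASV}, and it is a negative power of
$\log L$. For the linear Cauchy problem, explicit logarithmic exponents were
obtained by Bourgeois \cite{Bo} in $C^{1,1}$ domains and by Bourgeois and
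Dard\'e \cite{BD} in Lipschitz domains.

In this paper we find the critical exponent of the inverse problem. For an
obstacle with Lipschitz constant $M$ and impedances in $C^{0,s}$, it is
$s\theta$, where
\begin{equation}\label{theta}
\theta=\frac2\pi\arctan\frac1M .
\end{equation}
We prove the rate $L^{-s\theta}$, up to a power of $\log L$, for all
directions outside a set of dimension at most one (Theorem \ref{main}). For
polyhedra we obtain $\ell^{-s\theta}$ for every direction, and under the
hypotheses of \cite{Si} we obtain $\ell^{-1}$ (Theorem \ref{every}). None of
these exponents can be increased, even for real impedances (Theorem
\ref{opt}).

Section 3 concerns the direct problem and lower bounds for $u$. The stability
estimates are proved in Section 4 in three steps.
\begin{description}
\item[i)] Along the axis of a cone contained in $D^+$, the difference of two
fields extends holomorphically to a plane sector of the same aperture. This
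classical fact (compare \cite{Sic}) propagates smallness with no loss in the
exponent.
\item[ii)] In \cite{Si,ASV} one first estimates the Cauchy data and then
divides by $u$, so that the rate depends on the order of vanishing of $u$.
We argue instead at a single point and scale, relative to the size of $u$
there.
\item[iii)] A suitable point and scale are found by a penalized maximum, in
the manner of Ekeland's principle. The loss in scale is only logarithmic if
$u$ vanishes at most polynomially, which we show to be true for most
directions. Random illuminations have been used to avoid zeros in hybrid
inverse problems, see \cite{Al}.
\end{description}
Section 5 contains the examples. Counting arguments are a well-known source
of instability \cite{Ma,DR,KRS}, but a global count does not detect a corner.
We count at the bottom of a conical pit only, and we cancel the remaining
radiation by a much smaller real perturbation spread over the boundary.

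\section{Main assumptions and results}
\subsection{Main hypotheses and notation}
\textbf{Assumptions on the domain.}
The domain $D$ is bounded and $D^+$ is connected. There are $r_0,M>0$ such
that, for each $x_0\in\partial D$ and in suitable Cartesian coordinates,
\[
D^+\cap B_{r_0}(x_0)=\{x\in B_{r_0}(x_0):x_3>\varphi(x')\},\qquad
|\varphi(x')-\varphi(y')|\le M|x'-y'| .
\]
We call $M$ the slope and define $\theta$ by \eqref{theta}. The set $\G_I$ is
open in $\partial D$, and $\G_D=\partial D\setminus\G_I$ may be empty. We fix
$R\ge2$ with $\overline D\subset B_{R/2}$ and a small
$r_1\le\min\{1,r_0\}/100$, and we put
\begin{gather*}
D^+_R=D^+\cap B_R,\qquad d(x)=\dist(x,\partial D),\qquad
\G_I^\rho=\{x\in\G_I:\dist(x,\G_D)>\rho\},\\
\Om_\rho(x)=B_\rho(x)\cap D^+,\qquad \Delta_\rho(x)=B_\rho(x)\cap\partial D .
\end{gather*}

\noindent\textbf{A priori information on the impedance.}
Given $0<s\le1$ and $\Lambda>0$, the admissible class is
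\[
\A=\{\lambda:\G_I\to\mathbb C\ :\ \re\lambda\ge0,\quad
\sup|\lambda|+[\lambda]_{C^{0,s}}\le\Lambda\}.
\]
The \emph{a priori data} are $D,\G_I,r_0,M,k,s,\Lambda$. Unless otherwise
stated, constants depend on these only. The solution of \eqref{Sc} is denoted
by $u_\lambda(x,\omega)$, and $u_j=u_{\lambda_j}(\cdot,\omega)$. The error
bound on the data is
\begin{equation}\label{err}
\|u_{1,\infty}-u_{2,\infty}\|_{L^2(\Sp)}\le\eps .
\end{equation}
The Hausdorff content $\mathcal H^a_\infty(Z)$ is the infimum of
$\sum\rho_j^a$ over all coverings of $Z$ by balls of radii $\rho_j$.

\subsection{The main results}
\begin{theorem}[Stability for $\lambda$]\label{main}
There is $q>0$ with the following property. Given $\beta\in(0,1]$ and
$\eta>0$, there are $C,\eps_0>0$, depending on $\beta,\eta$ and the a priori
data, and for each $\lambda_1\in\A$ a set $Z\subset\Sp$ with
$\mathcal H^{1+\beta}_\infty(Z)\le\eta$, such that
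\begin{equation}\label{aim}
\|\lambda_1-\lambda_2\|_{L^\infty(\G_I^{r_0})}\le C(\log L)^q\,L^{-s\theta}
\end{equation}
whenever $\omega\notin Z$, $\lambda_2\in\A$, and \eqref{err} holds with
$\eps<\eps_0$.
\end{theorem}

Intersecting the sets $Z$ as $\beta,\eta\to0$, we obtain \eqref{aim} for all
$\omega$ outside a set of Hausdorff dimension at most one. The constants then
depend also on $\lambda_1$ and $\omega$, but not on $\lambda_2$.

\begin{theorem}[Stability for every direction]\label{every}
Let $\omega\in\Sp$ and $\lambda_1,\lambda_2\in\A$, and let \eqref{err} hold
with $\eps$ small. Then $\|\lambda_1-\lambda_2\|_{L^\infty(\G_I^{r_0})}$ is
bounded by
\begin{itemize}
\item[(a)] $C\ell^{-s\theta}$, if $D$ is a polyhedron;
\item[(b)] $C\ell^{-1}$, under the hypotheses of \cite[Theorem 2.1]{Si}, in
which $\G_I$ is $C^{1,1}$, $s=1$ and $\lambda_j\ge\lambda_0>0$; here the
constants depend also on the a priori data of \cite{Si};
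\item[(c)] $CL^{-c}$ for some $c>0$, in the general case.
\end{itemize}
\end{theorem}

\begin{theorem}[Optimality]\label{opt}
Let $\Lambda\ge5$. The following statements hold for all small $\eps$, with
real impedances $\lambda_j\in\A$, $\lambda_j\ge\frac12$.
\begin{itemize}
\item[(a)] Let $\G_I=\partial D$ be either polyhedral, or $C^\infty$ away from
the point $0\in\partial D$. Suppose that near $0$ the set $D^+$ is the cone
$\{x_3>\varphi(x')\}$, where $\varphi$ is Lipschitz and positively homogeneous
of degree one, and $\varphi(x')\ge M_0|x'|$ with $M_0>0$. Fix $\eta>0$ and
$\theta'>\theta_0:=\frac2\pi\arctan\frac1{M_0}$. Then there are $\lambda_1$ and
$Z\subset\Sp$, with $\mathcal H^2_\infty(Z)\le\eta$, such that for each
$\omega\notin Z$ some $\lambda_2$ satisfies \eqref{err} and
\[
\|\lambda_1-\lambda_2\|_{L^\infty(\partial D)}\ge L^{-s\theta'} .
\]
\item[(b)] For every obstacle with $\G_I^{r_0}\ne\emptyset$ and every
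$\omega$, there are $\lambda_1,\lambda_2$ satisfying \eqref{err} and
$\|\lambda_1-\lambda_2\|_{L^\infty(\G_I^{r_0})}\ge c\,\ell^{-s}$.
\end{itemize}
\end{theorem}

An otherwise smooth obstacle with the pit $\varphi=M|x'|$ has slope $M$, so
$\theta$ cannot be increased in Theorem \ref{main}. Fine polyhedral
approximations of such obstacles, with $M_0<M$ close to $M$, show the same for
Theorem \ref{every}(a). The rate in Theorem \ref{every}(b) is exact up to a
constant factor.

Two questions are left open. We do not know whether exceptional directions
for \eqref{aim} actually occur on some Lipschitz obstacle; for such directions
we prove only Theorem \ref{every}(c). Nor do we determine the best value of
$q$.

\section{The direct scattering problem}
Let $\mathcal V=\{v\in H^1(D_R^+):v=0\text{ on }\G_D\}$, and let $T$ be the
outgoing Dirichlet-to-Neumann map on $\partial B_R$. We use the symmetric
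bilinear form
\[
a_\lambda(v,\phi)=\int_{D_R^+}(\nabla v\cdot\nabla\phi-k^2v\phi)
-i\int_{\G_I}\lambda v\phi-\langle Tv,\phi\rangle .
\]
The total field $v$ generated by an entire incident field $p$ is defined by
$a_\lambda(v,\phi)=\langle\partial_rp-Tp,\phi\rangle$ for all
$\phi\in\mathcal V$. For standard facts of scattering theory we refer to
\cite{CK}.

\begin{lemma}[Well-posedness]\label{wp}
For $\lambda\in\A$, the form $a_\lambda$ defines an isomorphism
$\mathcal V\to\mathcal V^*$. Its inverse is uniformly bounded and is Lipschitz
continuous in $\lambda$ for the uniform norm. The map
$\omega\mapsto u_\lambda(\cdot,\omega)\in\mathcal V$ is real analytic, and its
derivatives of each order are bounded uniformly in $\lambda$. Moreover,
\begin{equation}\label{rec}
u_{\lambda,\infty}(\hat x)-u_{\lambda',\infty}(\hat x)=\frac i{4\pi}
\int_{\G_I}(\lambda-\lambda')\,u_\lambda(\cdot,\omega)\,
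u_{\lambda'}(\cdot,-\hat x).
\end{equation}
\end{lemma}
\begin{proof}
The form is coercive up to a compact term. If $a_\lambda(v,\cdot)=0$, then
$\im\langle Tv,\bar v\rangle=-\int\re\lambda\,|v|^2\le0$, so $v=0$ by Rellich's
lemma and unique continuation. The bounds are uniform because $\A$ is compact
for the uniform norm. The dependence on $\omega$ is inherited from the
incident field. Finally, $w=u_\lambda-u_{\lambda'}$ satisfies
\begin{equation}\label{diff}
a_{\lambda'}(w,\phi)=i\int_{\G_I}(\lambda-\lambda')u_\lambda\phi .
\end{equation}
For $\phi=u_{\lambda'}(\cdot,-\hat x)$ the left side equals
$\int_{\partial B_R}(w\partial_rp-p\partial_rw)=4\pi w_\infty(\hat x)$, where
$p(y)=e^{-ik\hat x\cdot y}$.
\end{proof}

We shall use the De Giorgi--Moser estimate at a Lipschitz boundary in the
following form; see \cite[Chapter 8]{GT} and \cite{Ni}, and \cite[Section
3]{Si} for the complex boundary condition, which couples real and imaginary
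parts only through a bounded term of order zero.

\begin{lemma}[H\"older regularity at the boundary]\label{reg}
Let $\lambda\in\A$, $x\in\G_I^{r_0/4}$ and $t\le r_1$. Suppose that
\[
a_\lambda(v,\phi)=\int_{D_R^+}(f\phi+F\cdot\nabla\phi)-\int_{\G_I}g\phi
\qquad\text{for all }\phi\in C_c^\infty(B_{2t}(x)).
\]
Then, for some $\alpha\in(0,1)$,
\[
\sup_{\Om_t(x)}|v|+t^\alpha[v]_{C^{0,\alpha}(\Om_t(x))}\le
C\big(t^{-3}\|v\|_{L^1}+t\|g\|_{L^\infty}+\|f\|_{L^4}+\|F\|_{L^4}\big),
\]
where the norms on the right are taken on $\Om_{2t}(x)$ and $\Delta_{2t}(x)$.
\end{lemma}

In particular, $|u_\lambda|\le C_0$ at all points of $D_R^+$ whose distance
from $\G_D$ is at least $r_0/3$. When $f=0$ and $F=0$, the boundary condition
is $\partial_\nu v+i\lambda v=g$, and Green's formula reads
\begin{equation}\label{green}
\int_{D^+}v\,(\Delta+k^2)\phi=\int_{\G_I}g\phi-
\int_{\G_I}v\,(\partial_\nu\phi+i\lambda\phi).
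\end{equation}
It holds for $\phi\in C^1(\overline{D^+})$ supported in $B_{2t}(x)$, with
$\Delta\phi$ bounded.

By a \emph{chain of balls} we mean an iterated use of the three spheres
inequality for the Helmholtz equation, see \cite{ARRV}.

\begin{lemma}[Local Cauchy estimate]\label{cauchy}
There is $\gamma\in(0,1)$ with the following property. Let
$x\in\G_I^{r_0/4}$ and $4t\le r_1$. If $v$ solves the Helmholtz equation in
$\Om_{4t}(x)$ and $\partial_\nu v+i\lambda v=0$ on $\Delta_{4t}(x)$, then
\[
\sup_{\Om_t(x)}|v|\le C\Big(\sup_{\Delta_{4t}(x)}|v|\Big)^\gamma
\Big(\sup_{\Om_{4t}(x)}|v|\Big)^{1-\gamma}.
\]
\end{lemma}
\begin{proof}
Rescale to $t=1$, $x=0$, and call the two suprema on the right $\delta\le E$.
Extend $v$ by zero to $D$. By \eqref{green}, $(\Delta+k^2)v$ is in $B_4$ the
sum of a single and a double layer with densities bounded by $C\delta$. The
fundamental solution and its gradient are locally integrable, so the
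corresponding potential $P$ satisfies $\|P\|_{L^1(B_4)}\le C\delta$. The
function $v-P$ solves the Helmholtz equation in all of $B_4$. Its $L^1$ norm
is at most $CE$ on $B_4$, and at most $C\delta$ on a ball of fixed radius in
$D\cap B_1$. A chain of balls gives
$\|v\|_{L^1(B_2)}\le C\delta^\gamma E^{1-\gamma}$, and Lemma \ref{reg}
concludes.
\end{proof}

The next bound is essentially \cite[Theorem 6.1]{ASV}.

\begin{corollary}[Lower bound for every direction]\label{lb}
Let $u=u_\lambda(\cdot,\omega)$. For balls $B\subset D^+$ of a fixed radius,
lying in a fixed bounded set, we have $\|u\|_{L^2(B)}\ge c$. Moreover
\[
\sup_{\Delta_r(x_0)}|u|\ge\exp(-Cr^{-K_1})\qquad
(x_0\in\G_I^{r_0},\ r\le r_1).
\]
\end{corollary}
\begin{proof}
Since $u^s$ decays uniformly, $|u|\ge\frac12$ outside a fixed ball, and a
chain of balls gives the first claim. Continue the chain towards $x_0$ inside
a cone, using $O(|\log r|)$ balls with geometrically decreasing radii. This
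gives $\sup_{\Om_{r/4}(x_0)}|u|\ge\exp(-Cr^{-K_1})$. Now apply Lemma
\ref{cauchy}.
\end{proof}

\begin{theorem}[Lower bound for most directions]\label{generic}
Given $\beta\in(0,1]$ and $\eta>0$, there is $K_2>0$ such that, for each
$\lambda\in\A$ and all $\omega$ outside a set $Z$ with
$\mathcal H_\infty^{1+\beta}(Z)\le\eta$,
\begin{equation}\label{poly}
\sup_{\Delta_r(x_0)}|u_\lambda(\cdot,\omega)|\ge r^{K_2}\qquad
(x_0\in\G_I^{r_0},\ r\le r_1).
\end{equation}
\end{theorem}
\begin{proof}
\emph{Step 1. For $x\in\G_I^{r_0/2}$, the function $u_\lambda(x,\cdot)$ is
not identically zero.}
For $f,F\in L^4(D_R^+)$, let $v\in\mathcal V$ solve
$a_\lambda(v,\phi)=\int(f\phi+F\cdot\nabla\phi)$. By Lemmas \ref{wp} and
\ref{reg}, there are $G,G'\in L^{4/3}(D_R^+)$ such that
\[
v(x)=\int(fG+F\cdot G').
\]
The choice $F\in C_c^\infty(D_R^+)$, $f=\operatorname{div}F$ gives $v=0$, so
$G'=\nabla G$. The choice $F=0$, $f=-(\Delta+k^2)\phi$ with
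$\phi\in C_c^\infty(D_R^+)$ gives $v=\phi$, so $(\Delta+k^2)G=0$ in $D_R^+$.

Suppose that $u_\lambda(x,\cdot)\equiv0$. If $F=0$ and $f$ is supported in
$B_R\setminus\overline B_{R/2}$, then $v$ is the total field generated by the
volume potential of $f$. Near $\overline D$ this potential is a $C^1$ limit of
linear combinations of plane waves, hence $v(x)=0$. Thus $G$ vanishes in the
annulus, and by analyticity in $D_R^+$. It follows that $v(x)=0$ for all
$f,F$.

Now let $\chi$ be a smooth function supported near $x$, with $\chi(x)=1$. By
the trace theorem, $a_\lambda(\chi,\cdot)$ is continuous for the $W^{1,1}$
norm, so it is represented by some bounded $f,F$. For these data $v=\chi$,
which is a contradiction.

\emph{Step 2. Sublevel sets.}
Cover $\Sp$ by finitely many closed coordinate squares. All
$\omega$-derivatives of $u_\lambda(x,\omega)$ are continuous in
$(\lambda,x,\omega)$, and $\A\times\overline{\G_I^{r_0}}$ is compact. By Step
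1 and analyticity, there are $m$ and $c>0$ such that at every
$(\lambda,x,\omega)$ some derivative of order at most $m$ has modulus at least
$c$.

Let $\delta$ be small and put $\delta_j=\delta^{(\beta/4)^j}$. If
$|u_\lambda(x,\omega)|<\delta$, then $\omega$ belongs to one of the sets
\[
\{|g|<\delta_j,\ |\nabla g|\ge\delta_{j+1}\},\qquad 0\le j<m,
\]
where $g$ is the real or imaginary part of a derivative of order $j$. Divide
the chart into $C\delta_{j+1}^{-2}$ squares of side $c'\delta_{j+1}$, with
$c'$ small. On a square which meets this set, one partial derivative of $g$
has modulus at least $\delta_{j+1}/4$. Hence in each strip of width $\delta_j$
parallel to that direction, the set $\{|g|<\delta_j\}$ has diameter at most
$C\delta_j/\delta_{j+1}$. So $C/\delta_j$ balls of radius $\delta_j$ suffice
for each square, and the content of the set is at most
$C\delta_{j+1}^{-2}\delta_j^\beta=C\delta_j^{\beta/2}$. Therefore
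\[
\mathcal H_\infty^{1+\beta}\{\omega:|u_\lambda(x,\omega)|<\delta\}
\le C_\beta\,\delta^{c_\beta},\qquad c_\beta>0 .
\]

\emph{Step 3.}
For each $j\ge1$ choose a $2^{-j}$-dense subset of $\G_I^{r_0}$ with at most
$C4^j$ points. Let $Z$ be the union of the sets
$\{|u_\lambda(y,\cdot)|<2^{-Kj}\}$ over all $j$ and all points $y$ of the
$j$-th subset. Its content is at most $C_\beta\sum_j4^j2^{-c_\beta Kj}\le\eta$
for large $K$, and \eqref{poly} follows.
\end{proof}

\section{The inverse scattering problem}
In this section \eqref{err} holds with $\eps$ small. We put
$b=\lambda_1-\lambda_2$ and $w=u_1-u_2$, so that
\begin{equation}\label{bc}
\partial_\nu w+i\lambda_2w=g:=-ibu_1\qquad\text{on }\G_I .
\end{equation}
In the situation of Theorem \ref{every}(b) we set $\theta=1$, and we take
$r_1$ so small that each point of $\G_I^{r_0/4}$ is touched by a ball of
radius $r_1$ contained in $D^+$.

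The first lemma goes back to Isakov and Bushuyev \cite{Is,Bu}.

\begin{lemma}[From the far field to the near field]\label{near}
For each $\rho>0$ there is $c_0>0$ such that, for small $\eps$, we have
$|w(x)|\le e^{-c_0\ell}$ whenever $x\in D_R^+$ and $d(x)\ge\rho$.
\end{lemma}
\begin{proof}
For $|x|\ge R$ we have $w=k\sum_l i^{l+1}h_l(k|x|)w_l(\hat x)$, where $w_l$ is
the component of degree $l$ of $w_\infty$. Locally uniformly in $r>0$, the
modulus $|h_l(kr)|$ is comparable to $(2l-1)!!\,(kr)^{-l-1}$. Since
$\|w\|_{L^2(\partial B_R)}\le C$, we obtain
\begin{equation}\label{tail}
\|w_l\|_{L^2(\Sp)}\le(C/l)^l\qquad(l\ge1),
\end{equation}
and $\|w\|_{L^2(\partial B_r)}\le(Cn)^n\eps+C2^{-n}$ for $2R\le r\le3R$ and
$n\ge1$. Take $n=\lfloor\ell/2\rfloor$ and use a chain of balls.
\end{proof}

\begin{lemma}[Propagation along a cone]\label{cone}
There is $c_0>0$ with the following property. Let $x_1\in\G_I^{r_0/2}$,
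$x\in\Om_{r_1/4}(x_1)$ and $0<2\delta\le d(x)$. Suppose that
$W\ge e^{-c_0\ell/2}$ and
\[
|w(y)|\le W\exp\big(2\sqrt{|y-x|/\delta}\big)\qquad(y\in\Om_{r_1}(x_1)).
\]
Then $|w(x)|\le CW\exp(-c\,\ell\,\delta^{1/\theta})$.
\end{lemma}
\begin{proof}
Let $\rho=r_1/2$ and consider the lens
\[
\mathcal L=\Big\{z\in\mathbb C:\Big|\arg\frac z{\rho-z}\Big|<\frac{\pi\theta}2\Big\}.
\]
It is convex, and it lies in the sector $|\arg z|<\pi\theta/2$ and in the disc
with diameter $[0,\rho]$. Let $e$ be the vertical direction of the chart at
$x_1$ or, if $\theta=1$, the normal at the boundary point nearest to $x$. Put
$P=x-\delta e$. Since $B_{2\delta}(x)\subset D^+$, the $\delta$-neighbourhood
of the solid of revolution
\[
\{P+\tau e+y:\ y\perp e,\ \tau+i|y|\in\mathcal L\}
\]
lies in $\Om_{r_1}(x_1)$. For $\theta<1$ this follows from
$\tan(\pi\theta/2)=1/M$, and for $\theta=1$ from the touching ball.

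Complete $e$ to an orthonormal basis $e_1,e_2,e$. The function
$f(y,\tau)=e^{ky_3}w(P+y_1e_1+y_2e_2+\tau e)$ is harmonic in its four
variables. By the Darboux equation for spherical means,
\[
m(\tau,\sigma)=\frac\sigma{4\pi}\int_{\Sp}f(\sigma\xi,\tau)\,d\xi
\]
is harmonic for $z=\tau+i\sigma\in\mathcal L$. Hence
$\Phi=\partial_\sigma m+i\partial_\tau m$ is holomorphic in $\mathcal L$, and
$\Phi(\tau)=w(P+\tau e)$ for real $\tau$. The interior gradient estimate on
balls of radius $\delta$ gives
\[
|\Phi(z)|\le CW(1+|z|/\delta)e^{2\sqrt{|z|/\delta}}\le CWe^{3\sqrt{|z|/\delta}} .
\]
Thus $\Phi(z)e^{-5\sqrt{z/\delta}}$ is bounded by $CW$ in $\mathcal L$. The
segment $I=[\rho/3,2\rho/3]$ corresponds to points at distance at least
$c\rho$ from $\partial D$. On $I$, by Lemma \ref{near}, the same function is
bounded by $e^{-c_0\ell}\le We^{-c_0\ell/2}$.

The map $z\mapsto(z/(\rho-z))^{1/\theta}$ sends $\mathcal L$ onto the right
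half plane and $I$ onto a fixed segment. By Hopf's lemma, the harmonic measure
of $I$ in $\mathcal L\setminus I$ at $z=\delta$ is at least
$c\,\delta^{1/\theta}$. Since $\Phi(\delta)=w(x)$, the two constants theorem
gives the claim.
\end{proof}

\begin{proposition}[Stability at a point of moderate growth]\label{point}
For each $A\ge1$ there is $K\ge1$ with the following property. Let
$x_1\in\G_I^{r_0/2}$, $S=|u_1(x_1)|$ and $K\ell^{-\theta}\le t\le1/K$. If
\begin{equation}\label{growth}
S\ge\exp(-t^{-1/4}),\qquad
|u_1(x)|\le AS\exp\sqrt{|x-x_1|/t}\quad\text{in }\Om_{r_1}(x_1),
\end{equation}
then $|b(x_1)|\le Kt^s$.
\end{proposition}
\begin{proof}
Let $\varpi(x)=\exp(2\sqrt{|x-x_1|/t})$ and $e_t=\exp(-c_1/\sqrt t)$, where
$c_1=\min\{c_0/2,\sqrt{r_1/2}\}$. Put
\[
W=e_t+\sup_{\Om_{r_1}(x_1)}\frac{|w|}\varpi,\qquad
G=\sup_{\Delta_{r_1}(x_1)}\frac{|g|}\varpi .
\]
Since $\ell\ge1/t$, we have $W\ge e^{-c_0\ell/2}$. By \eqref{growth} and the
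H\"older continuity of $b$,
\begin{equation}\label{G}
G\le CAS(|b(x_1)|+t^s).
\end{equation}

Let $\sigma>0$ be a small number, to be fixed before $K$. We bound
$|w|/\varpi$ in three regions. Outside $\Om_{r_1/8}(x_1)$ it is at most
$Ce_t$. If $x\in\Om_{r_1/4}(x_1)$ and $d(x)\ge\sigma t$, we apply Lemma
\ref{cone} with $\delta=\sigma t/2$ and with $W\varpi(x)$ in place of $W$. For
large $K$ it gives
\[
|w(x)|\le CW\varpi(x)\exp\big(-c(\sigma K/2)^{1/\theta}\big)
\le\sigma^\alpha W\varpi(x).
\]
Finally, let $x\in\Om_{r_1/8}(x_1)$ and $d(x)<\sigma t$. There is $x'\in D^+$
with $d(x')\ge\sigma t$ and $|x-x'|\le C\sigma t$, and the previous bound
applies to $x'$. Lemma \ref{reg} at scale $t$ gives
$|w(x)-w(x')|\le C\sigma^\alpha(W+tG)\varpi(x)$. Altogether
$W\le Ce_t+C\sigma^\alpha(W+tG)$, so that for small $\sigma$
\begin{equation}\label{W}
W\le C(e_t+\sigma^\alpha tG).
\end{equation}

By \eqref{growth} and Lemma \ref{reg} there is $\sigma_1\in(0,1)$, depending
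on $A$ but not on $\sigma$, such that $|u_1-u_1(x_1)|\le S/2$ on
$\Delta_\rho(x_1)$, where $\rho=\sigma_1t$. On this set
\[
|g-g(x_1)|\le\tfrac12|b(x_1)|S+Ct^sS .
\]
Apply \eqref{green} to $w$, with a standard cutoff $\phi\ge0$ supported in
$B_\rho(x_1)$ and equal to one on $B_{\rho/2}(x_1)$. We find
$|\int_{\G_I}g\phi|\le CW\rho$, while $\int_{\G_I}\phi\ge c\rho^2$. With
\eqref{G} and \eqref{W}, this gives
\[
\tfrac12|b(x_1)|\le Ct^s+\frac{CW}{\rho S}
\le Ct^s+C_A\Big(\frac{e_t}{tS}+\sigma^\alpha(|b(x_1)|+t^s)\Big).
\]
Fix $\sigma$ with $C_A\sigma^\alpha\le\frac14$. For large $K$ we have
$e_t/(tS)\le t$, and the claim follows.
\end{proof}

Fix $a\in(0,\frac14]$ such that $(1-\gamma)4^a<1$, with $\gamma$ as in Lemma
\ref{cauchy}.

\begin{lemma}[Choice of the point]\label{select}
Let $x_0\in\G_I^{r_0}$, $r\le r_1/4$ and $H\ge\max\{1,\log C_0\}$. Suppose that
$\sup_{\Delta_r(x_0)}|u_1|\ge e^{-H}$, and put $t=r(2H)^{-1/a}$. Then
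\eqref{growth} holds at some $x_1\in\G_I$ with $|x_1-x_0|\le2r$, for a
constant $A$ depending on the a priori data only.
\end{lemma}
\begin{proof}
Take $y\in\overline{\Delta_r(x_0)}$ with $|u_1(y)|\ge e^{-H}$. Let $x_1$
maximize
\[
|u_1(x)|\exp\big(-(|x-y|/t)^a\big)\quad\text{over }\overline{\Delta_{r_0/2}(x_0)} .
\]
Then $S\ge e^{-H}\ge\exp(-t^{-1/4})$. Also $(|x_1-y|/t)^a\le2H$, that is,
$|x_1-y|\le r$. By the subadditivity of the power $a$,
\[
|u_1(x)|\le S\exp\big((|x-x_1|/t)^a\big)\qquad\text{on }\Delta_{r_1}(x_1).
\]
Put $m(\rho)=\log(\sup_{\Om_\rho(x_1)}|u_1|/S)$ and
$B=\sup_{t\le\rho\le r_1}m(\rho)(t/\rho)^a$. For $\rho\ge r$ we have
$m(\rho)\le2H\le(\rho/t)^a$. For $t\le\rho\le r$, Lemma \ref{cauchy} gives
\[
m(\rho)\le C+\gamma(4\rho/t)^a+(1-\gamma)B(4\rho/t)^a .
\]
Hence $B\le C+(1-\gamma)4^aB$, and so $B\le C$. Since $a<\frac12$, this
implies \eqref{growth}.
\end{proof}

For a total field $u=u_\lambda(\cdot,\omega)$ write
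$U_y(\rho)=\sup_{\Om_\rho(y)}|u|$.

\begin{lemma}[Doubling inequality on a polyhedron]\label{doubling}
If $D$ is a polyhedron, then for every $y\in\G_I^{r_0}$
\begin{equation}\label{dbl}
U_y(\rho)\le C(\rho/r)^{K_0}U_y(r)\qquad(0<r\le\rho\le r_1).
\end{equation}
\end{lemma}
\begin{proof}
Say that $u$ is doubling at $y\in\G_I^{r_0/2}$ \emph{down to $\rho_0$} if
\eqref{dbl} holds, with controlled constants, for $r\ge\rho_0$. In that case,
for $\rho_0\le\rho\le r_1$ and $\sigma>0$, every ball
$B\subset\Om_{\rho/\sigma}(y)$ of radius $\sigma\rho$ satisfies
\begin{equation}\label{ball}
|B|^{-1}\int_B|u|^2\ge c_\sigma U_y(\rho)^2 .
\end{equation}
If $\rho$ is bounded below, this is Corollary \ref{lb}. If $\rho$ is small,
Lemma \ref{reg} gives a point of $\Om_{2\rho}(y)$, at distance at least
$c\rho$ from $\partial D$, where $|u|\ge U_y(\rho)/2$. We join this point to
$B$ by a chain of a bounded number of balls, on which
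$|u|\le C_\sigma U_y(\rho)$.

\emph{Step 1. If $u$ is doubling at $y$ down to $\rho_0$, and $D^+$ coincides
in $B_{\rho_0}(y)$ with a cone of vertex $y$, then $u$ is doubling at $y$ down
to $0$.}
We use a Carleman estimate with a convexified weight, an idea familiar from
\cite{KT}. Rescale to $y=0$, $\rho_0=1$. Let $\Sigma\subset\Sp$ be the section
of the cone; only finitely many sections occur. Put
$z(t,\xi)=e^{-t/2}u(e^{-t}\xi)$, and expand $z$ in the Neumann eigenfunctions
of $-\Delta_\Sigma+\frac14$, with eigenvalues $\sigma_j^2$, $\sigma_j>0$. Then
$z_j''-\sigma_j^2z_j=f_j$, where $f$ collects the terms containing $k$ and
$\lambda$. For $\tau\ge1$ the trace inequality gives
\[
\|\phi\|_{L^2(\Sigma)}^2+\|\phi\|^2_{L^2(\partial\Sigma)}\le
C\tau^{-1}\sum_j(\tau+\sigma_j)^2|\phi_j|^2 .
\]
Using it for $z$ and for a test function, we obtain
\begin{equation}\label{pert}
\sum_j(\tau+\sigma_j)^{-2}|f_j|^2\le
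C\tau^{-2}e^{-2t}\sum_j(\tau+\sigma_j)^2|z_j|^2 .
\end{equation}
Let $\psi=\tau(2t+e^{-t})$, so that $\tau\le\psi'\le2\tau$. For $v$ compactly
supported in $(0,\infty)$ and $\sigma\in\R$, integration by parts gives
$\int e^{2\psi}|v'+\sigma v|^2\ge\int e^{2\psi}((\psi'-\sigma)^2+\psi'')|v|^2$.
Applying this with $-\sigma_j$ and then with $\sigma_j$, we get
\[
\int e^{2\psi}m_j|v|^2\le(\tau+\sigma_j)^{-2}\int e^{2\psi}|v''-\sigma_j^2v|^2,
\qquad m_j=(\psi'-\sigma_j)^2+\tau e^{-t}.
\]
Let $r=e^{-t_0}\le e^{-4}$. Take $v=\chi z_j$, where $\chi=1$ on $[2,t_0]$ and
$\chi$ is supported in $[1,t_0+1]$, and sum over $j$. Since
$\tau^{-2}e^{-2t}(\tau+\sigma_j)^2\le Cm_j/\tau$, the term \eqref{pert} is
absorbed for large $\tau$. By the Caccioppoli inequality,
\[
\sum_j\int_2^{t_0}e^{2\psi}m_j|z_j|^2\le
Ce^{2\psi(2)}U_0(1)^2+C_\tau r^{1-4\tau}U_0(2r)^2 .
\]
By \eqref{ball}, the interval $[3,4]$ contributes at least
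$ce^{2\psi(3)}U_0(1)^2$ to the left side. So the first term on the right is
also absorbed for a large fixed $\tau$. We choose it so that
$2\tau\notin\{\sigma_j\}$, and then $m_j\ge c>0$ for all $j$ and $t$. Thus
\[
\int_{D^+\cap\{r<|x|<e^{-2}\}}|x|^{-4\tau-2}|u|^2\le Cr^{1-4\tau}U_0(2r)^2 .
\]
Lemma \ref{reg} yields $U_0(\rho)^2\le C(\rho/r)^{4\tau-1}U_0(2r)^2$ for
$r\le\rho\le e^{-3}$. The remaining radii are covered by \eqref{ball}.

\emph{Step 2.}
From the given $y$, pass to the nearest point on an edge, and then to the
nearest vertex, stopping as soon as a move would be longer than $r_1$. In
reverse order this gives points $y_1,\dots,y_m=y$, with $m\le3$, such that
$D^+$ is a cone of vertex $y_j$ in $B_{\rho_j}(y_j)$, where $\rho_j\le r_1$,
$\rho_1\ge c$ and $\rho_{j+1}\ge c|y_{j+1}-y_j|$.

By Corollary \ref{lb}, $u$ is doubling at $y_1$ down to $\rho_1$, hence down
to $0$. If it is doubling at $y_j$ down to $0$, then \eqref{ball} shows that
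$U_{y_{j+1}}(\rho)$ and $U_{y_j}(\rho)$ are comparable for
$\rho_{j+1}\le\rho\le r_1$. So Step 1 applies at $y_{j+1}$, and the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z$ be the set given by Theorem \ref{generic} for $\lambda_1$. Let
$\omega\notin Z$ and $x_0\in\G_I^{r_0}$. By \eqref{poly}, for small $\eps$ we
may apply Lemma \ref{select} with
\[
r=\ell^{-\theta}(\log\ell)^{1+1/a},\qquad H=K_2\log\ell .
\]
The resulting scale $t=(2K_2)^{-1/a}\ell^{-\theta}\log\ell$ lies in the range
of Proposition \ref{point}. Hence
\[
|b(x_0)|\le|b(x_1)|+2\Lambda(2r)^s\le Cr^s,
\]
and \eqref{aim} follows with $q=2+1/a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{every}]
In case (a), \eqref{dbl} holds for $u_1$ at each $x_0\in\G_I^{r_0}$ by Lemma
\ref{doubling}. In case (b), the volume doubling inequality \cite[Lemma
4.5]{Si} states that, for such $x_0$,
\[
\int_{\Om_\rho(x_0)}|u_1|^2\le C(\rho/r)^{K'}\int_{\Om_r(x_0)}|u_1|^2
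\qquad(0<r<\rho<\bar r),
\]
where $C,K',\bar r$ depend on the a priori data of that paper. Together with
Lemma \ref{reg} and Corollary \ref{lb}, it again gives \eqref{dbl}.

For small $t$, \eqref{dbl} and Lemma \ref{cauchy} provide
$x_1\in\overline{\Delta_{4t}(x_0)}$ with $S\ge cU_{x_0}(t)\ge ct^{K_0}$.
Moreover $|u_1(x)|\le CS(1+|x-x_1|/t)^{K_0}$ in $\Om_{r_1}(x_1)$. So
\eqref{growth} holds with $A$ independent of $t$. Proposition \ref{point} with
$t=K\ell^{-\theta}$ gives $|b(x_0)|\le C\ell^{-s\theta}$, which proves (a) and
(b).

For (c), Corollary \ref{lb} allows us to take $H=Cr^{-K_1}$ in Lemma
\ref{select}, so that $t=cr^{1+K_1/a}$. Choosing $r$ such that
$t=K\ell^{-\theta}$, we obtain $|b(x_0)|\le Cr^s\le CL^{-c}$.
\end{proof}

\section{Optimality of the exponent}
Fix a real $\phi_0\in C_c^\infty(B_1)$ with $\phi_0(0)>0$, $|\phi_0|\le\frac14$
and $|\nabla\phi_0|\le\frac12$. For $2\rho$-separated points
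$z_1,\dots,z_m\in\G_I$, put
\begin{equation}\label{bump}
b_\xi(x)=\sum_{j=1}^m\xi_j\rho^s\phi_0\Big(\frac{x-z_j}\rho\Big),\qquad
\xi\in\R^m,\quad\max_j|\xi_j|=1 .
\end{equation}
Then $[b_\xi]_{C^{0,s}}\le\frac12$ and
$c\rho^s\le\sup_{\G_I}|b_\xi|\le\rho^s/4$. By the Borsuk--Ulam theorem, fewer
than $m$ odd continuous real functions of $\xi$ always have a common zero.

\begin{proof}[Proof of Theorem \ref{opt}(b)]
Let $n=\lceil2\ell\rceil$. Place $m=2(n+1)^2+1$ bumps of radius $\rho=c/n$ in
$\G_I^{r_0}$. The difference of the far fields of $1+b_\xi$ and $1-b_\xi$ is
odd in $\xi$, so for some $\xi$ it has no component of degree at most $n$. The
bound \eqref{tail} does not use \eqref{err}, and it shows that this difference
has norm at most $(C/n)^n\le\eps$.
\end{proof}

From now on the hypotheses of Theorem \ref{opt}(a) are in force. Fix
$\vartheta>\theta_0$ and $\epsilon>0$ with
$\vartheta+3\epsilon<\min\{\theta',1\}$, and put
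\[
n=\lceil L\rceil,\qquad h=n^{-\vartheta}.
\]
Constants may now depend on $\vartheta,\epsilon,\eta$ too, and $n$ is large.
In view of \eqref{rec} we introduce the finite dimensional space
\[
V_n(\lambda)=\Big\{\int_{\Sp}u_\lambda(\cdot,-\hat x)Y(\hat x)\,d\hat x:\
Y\text{ a polynomial of degree at most }n\Big\},
\]
and we write $\|v\|=\sup_{\partial D}|v|$.

\begin{lemma}[Bounds for the test fields]\label{test}
There is $p_0\ge1$ such that, for $\lambda\in\A$ and $v\in V_n(\lambda)$,
\[
\sup_{D_R^+}|v|\le C^n\|v\|,\qquad
\sup_{d(x)<n^{-p_0}}|v|\le C\|v\|,\qquad
\sup_{\Om_h(0)}|v|\le n^C\|v\| .
\]
\end{lemma}
\begin{proof}
Let $X=\sup_{D_{5R}^+}|v|$. The incident field $p$ of $v$ is a combination of
the functions $j_l(k|x|)Y_l^m(\hat x)$ with $l\le n$. By Lemmas \ref{wp} and
\ref{reg} and the asymptotics of $j_l$,
\[
X\le C\|p\|_{L^2(B_{6R})}\le C^n\|p\|_{L^2(B_R)} .
\]
Green's representation formula recovers $p$ from the Cauchy data of $v$ on
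$\partial B_{3R}$. By Lemma \ref{cauchy} and a chain of balls, these data are
bounded by $C\|v\|^cX^{1-c}$. This proves the first estimate, and we may
assume $\|v\|=1$.

Let $m(t)=\log\sup_{d(x)<t}|v|$. Lemma \ref{cauchy} gives
$m(t)\le C+(1-\gamma)m(4t)$, whence $m(4^{-j}r_1)\le C+C(1-\gamma)^jn$. This
proves the second estimate.

For the third, let $f$ be equal to $v$ on the truncated cone
$\{\varphi(x')<x_3<2h\}$, and zero elsewhere. We claim that its Fourier
transform satisfies $\|\hat f\|_\infty\le C$. Let $e,e'$ be orthonormal
horizontal vectors and put $z(x)=x_3+ix\cdot e'$. The map $z$ sends the cone
into the sector $\mathcal S=\{|\arg z|\le\pi\theta_0/2\}$, and $|z(x)|$ is
comparable to $|x|$ there. With $\mu=1/\vartheta$ we have
$\re z^\mu\ge c|z|^\mu$ on $\mathcal S$.

Let $\tau=C_*n$, with $C_*$ to be fixed, and let
$\mathcal S_h=\mathcal S\cap\{\re z<2h\}$. For a function $\phi$ supported in
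$\mathcal S_h$, with $|\phi|\le1$, define
\[
\Psi(z)=-\frac1{2\pi}\int_{\mathcal S_h}\phi(z_0)
\Big(\re\int_z^{+\infty}\frac{e^{\tau(z_0^\mu-\zeta^\mu)}}{\zeta-z_0}\,d\zeta\Big)
dA(z_0).
\]
The residue of the inner integrand is $1$. Therefore the expression in
parentheses is single valued, and it differs from $-\log|z-z_0|$ by a harmonic
function. Hence $\Psi\in C^1(\mathcal S)$ and $\Delta\Psi=\phi$. Since
$\tau|z_0|^\mu\le CC_*$, we obtain, first for the gradient and then by
integration along rays,
\[
|\Psi(z)|+|\nabla\Psi(z)|\le C(C_*)\,e^{-c\tau|z|^\mu}\qquad\text{on }\mathcal S .
\]
Apply \eqref{green} to $v$ with the test function
$\chi(x)e^{-ikx\cdot e}\Psi(z(x))$, where $\chi$ is a fixed cutoff with small
support, equal to one near $0$. The boundary term is bounded. The terms
containing derivatives of $\chi$ are at most $C(C_*)C^ne^{-c\tau}$, which is
bounded once $C_*$ is large. Thus
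\[
\Big|\int f(x)\,e^{-ikx\cdot e}\phi(z(x))\,dx\Big|\le C .
\]
Choosing for $\phi$ the plane exponentials restricted to $\mathcal S_h$, and
rotating $e,e'$, we find $|\hat f(\xi',\xi_3)|\le C$ whenever $|\xi'|\ge k$.
As $f$ is supported in $B_{Ch}$, Bernstein's inequality gives
$\|\nabla\hat f\|_\infty\le Ch\|\hat f\|_\infty$. So
$\|\hat f\|_\infty\le C+Ckh\|\hat f\|_\infty$, and the claim follows.

If $y\in\Om_h(0)$ and $d(y)\ge n^{-p_0}$, the mean value formula for the
Helmholtz equation expresses $v(y)$ as the integral of $f$ against a smooth
radial kernel of radius $n^{-p_0}/2$. The Fourier transform of this kernel has
$L^1$ norm at most $Cn^{3p_0}$, so $|v(y)|\le Cn^{3p_0}$. The other points of
$\Om_h(0)$ are covered by the second estimate.
\end{proof}

We have to impose complex conditions by means of a real perturbation. For this
we use a rough background impedance, which prevents the phase of $uv$ from
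being nearly constant. Let $\mathcal N$ be a maximal $\delta$-separated subset
of $\partial D$, and set
\[
\lambda^0=1+\dist(\cdot,\mathcal N).
\]

\begin{lemma}[Real perturbations suffice]\label{real}
There are $p_1,p_2\ge1$ such that the following holds for $\delta=n^{-p_1}$.
Let $\lambda=\lambda^0+b\in\A$, with $b$ real and $\|b\|_{C^2(\R^3)}\le n^2$.
Let $u=u_\lambda(\cdot,\omega)$ satisfy \eqref{poly}. Then for each
$v\in V_n(\lambda)$ there is a real $\phi$ with
$\|\phi\|_{C^{0,1}(\partial D)}\le1$ and
\[
\re\int_{\partial D}\phi\,uv\ge n^{-p_2}\|v\| .
\]
\end{lemma}
\begin{proof}
Let $\|v\|=1$. Until $\delta$ is chosen, the exponents $C$ do not depend on it,
because $\lambda^0$ is $1$-Lipschitz. By Lemmas \ref{test} and \ref{reg}, the
$C^{0,\alpha}$ norms of $u$ and $v$ in $\{d<n^{-p_0}/4\}$ are at most $n^C$.
Near a maximum point of $|v|$ on $\partial D$, we can therefore find a surface
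ball on which $|v|\ge\frac12$, whose radius and whose distance from the edges
and vertices are at least $n^{-C}$. By \eqref{poly}, it contains a point $y$
with $|u(y)|\ge n^{-C}$. For a suitable $\rho=n^{-C}$, the boundary is smooth
in $B_{2\rho}(y)$, with uniform bounds after rescaling, and
\[
|u/u(y)-1|\le\tfrac1{10},\qquad|v/v(y)-1|\le\tfrac1{10}
\qquad\text{in }\Om_{2\rho}(y).
\]
Schauder estimates for the Neumann problem, applied twice, bound $u$ and $v$
by $n^C$ in $C^{1,1/2}(\Om_\rho(y))$. The same is then true for a branch
$\Theta$ of $\arg(uv)$, and
\[
\Delta\Theta=-\im\Big(\frac{\nabla u\cdot\nabla u}{u^2}
+\frac{\nabla v\cdot\nabla v}{v^2}\Big),\qquad\partial_\nu\Theta=-2\lambda .
\]
In particular $\|\Delta\Theta\|_{C^{0,1/2}}\le n^C$.

Let $E=\sup_{\Delta_\rho(y)}|\re(uv)|$. We claim that $E$ is bounded below by
a power of $n$. We may assume that $E$ is so small that
$|\Theta-\Theta_0|\le n^CE$ on $\Delta_\rho(y)$, for a constant
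$\Theta_0\in\frac\pi2+\pi\mathbb Z$. By interpolation, the $C^{1,1/4}$ norm of
$\Theta-\Theta_0$ on this set is at most $n^CE^{1/6}$. Cutting off these
boundary values and solving a Dirichlet problem in a smooth subdomain, we
obtain a harmonic function $\Theta_2$ in $\Om_{\rho/2}(y)$ with
\[
\Theta_2=\Theta-\Theta_0\text{ on }\Delta_{\rho/2}(y),\qquad
\|\Theta_2\|_{C^{1,1/4}}\le n^CE^{1/6}.
\]
The function $\Theta_1=\Theta-\Theta_0-\Theta_2$ vanishes on
$\Delta_{\rho/2}(y)$, so its $C^{2,1/2}$ norm in $\Om_{\rho/4}(y)$ is at most
$n^C$.

Let $\delta$ be much smaller than $\rho$, and pick $z\in\mathcal N$ with
$|z-y|\le\delta$. Take the second difference of the identity
$2\lambda^0=-2b-\partial_\nu\Theta_1-\partial_\nu\Theta_2$ at $z$, with step
$\delta/3$ along a geodesic. Since $\lambda^0(x)=1+|x-z|$ for
$|x-z|\le\delta/2$, we obtain
\[
\delta\le n^C\delta^{3/2}+n^CE^{1/6}.
\]
Now fix $p_1$ so large that $n^C\delta^{3/2}\le\delta/2$. The claim follows.

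Since $uv$ has H\"older norm at most $n^C$, there is a surface ball on which
$\re(uv)$ has constant sign, and such that both its radius and $|\re(uv)|$ are
bounded below by a power of $n$. We take for $\phi$ a normalized bump of that
sign supported in this ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}(a)]
Let $K_2$ be given by Theorem \ref{generic} for $\beta=1$ and the given $\eta$,
and then let $\delta,p_2$ be given by Lemma \ref{real}. Let
$J=\lceil n^\epsilon\rceil$, and let $N$ be a large integer, independent of
$n$, to be fixed below. In \eqref{bump} take $m=J^6$ points in
$\Delta_{h/16}(0)$ and $\rho=chJ^{-3}$. Then $\|b_\xi\|_{C^2}\le n^2$, and
$b_\xi$ is supported in $B_{h/8}$. Put
\[
\lambda_\pm=\lambda^0\pm b_\xi,\qquad u_\pm=u_{\lambda_\pm},\qquad w=u_+-u_- .
\]

\emph{Step 1. Choice of $\xi$.}
We iterate the Poincar\'e and Caccioppoli inequalities, as in \cite{BH}.
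Consider the annuli
\begin{gather*}
A_j=D^+\cap\Big\{\frac18+\frac j{16N}<\frac{|x|}h<\frac12-\frac j{16N}\Big\}
\qquad(0\le j\le N),\\
A'=D^+\cap\Big\{\frac14<\frac{|x|}h<\frac38\Big\}.
\end{gather*}
Cover $A_0$ by $O(J^3)$ disjoint cells, which are images of cubes of side
$h/J$ in $\{x_3>0\}$ under the map $(x',x_3)\mapsto(x',x_3+\varphi(x'))$. Let
$f$ solve the Helmholtz equation in $A_0$, with impedance $\lambda^0$ on the
part of the boundary lying in $\partial D$. If $f$ has mean zero on each cell
contained in $A_0$, the two inequalities give
$\|f\|_{L^2(A_j)}\le C_NJ^{-1}\|f\|_{L^2(A_{j-1})}$. Hence
\begin{equation}\label{width}
\|f\|_{H^1(A')}\le C_Nh^{-1}J^{-N}\|f\|_{L^2(A_0)} .
\end{equation}

Expand $w(\cdot,\omega)$ in spherical harmonics with respect to $\omega$, and
require that the coefficients of degree at most $J$ have mean zero on all these
cells. These are $O(J^5)<J^6$ real conditions, odd in $\xi$, so they hold for
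some $\xi$. We apply \eqref{width} to these coefficients. By the smoothness in
$\omega$ (Lemma \ref{wp}), the rest of the expansion is $O(J^{-N})$ in
$\mathcal V$. Therefore
\begin{equation}\label{small}
\|w(\cdot,\omega)\|_{H^1(A')}\le C_Nh^{-1}J^{3-N}\qquad\text{for all }\omega\in\Sp .
\end{equation}
Set $\lambda_1=\lambda_-$, and let $Z$ be the set given by Theorem
\ref{generic} for $\lambda_+$. Fix $\omega\notin Z$.

\emph{Step 2. The defect.}
For $v\in V_n(\lambda_+)$ let
$\mathcal F(v)=\int_{\partial D}(\lambda_+-\lambda_-)u_-v$. Let $\chi$ be a
standard cutoff, equal to one on $B_{h/4}$ and supported in $B_{3h/8}$. By
\eqref{diff}, and since $a_{\lambda_+}(v,\chi w)=0$,
\[
i\mathcal F(v)=a_{\lambda_+}(w,\chi v)-a_{\lambda_+}(v,\chi w)
=\int_{A'}\nabla\chi\cdot(v\nabla w-w\nabla v).
\]
Lemma \ref{test} and the Caccioppoli inequality give
$\|v\|_{H^1(A')}\le n^C\|v\|$, with $C$ independent of $N$. By \eqref{small},
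we may fix $N$ so that
\[
|\mathcal F(v)|\le n^{-2p_2-2}\|v\| .
\]

\emph{Step 3. Cancellation of the defect.}
Let $\kappa=n^{-p_2-1}$, and let $\mathcal B$ be the set of real functions
$\phi$ with $\|\phi\|_{C^{0,1}(\partial D)}\le\kappa$. It is convex and compact
in $C(\partial D)$. For $\phi\in\mathcal B$, define real linear functionals on
$V_n(\lambda_+)$ by
\begin{align*}
(\mathcal T\phi)(v)&=\re\int_{\partial D}\phi\,u_+v,\\
(\mathcal Q\phi)(v)&=-\re\Big(\mathcal F(v)+
\int_{\partial D}\phi\,(u_{\lambda_++\phi}-u_+)v\Big).
\end{align*}
By Lemma \ref{real} and the separation theorem, $\mathcal T\mathcal B$ contains
the ball of radius $\kappa n^{-p_2}$ in the dual space. By Lemma \ref{wp}, the
map $\mathcal Q$ is continuous and
\[
\|\mathcal Q\phi\|\le n^{-2p_2-2}+C\kappa^2\le\kappa n^{-p_2}.
\]
Hence the map $\phi\mapsto\{\phi'\in\mathcal B:\mathcal T\phi'=\mathcal Q\phi\}$
has nonempty convex values and closed graph. By the Kakutani--Fan theorem it
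has a fixed point $\phi$. Put $\lambda_2=\lambda_++\phi$. Using both $v$ and
$iv$, we find
\[
\int_{\partial D}(\lambda_2-\lambda_+)\,u_{\lambda_2}v
=\int_{\partial D}(\lambda_1-\lambda_+)\,u_{\lambda_1}v
\qquad\text{for all }v\in V_n(\lambda_+).
\]
By \eqref{rec}, $u_{1,\infty}-u_{2,\infty}$ has no component of degree at most
$n$. By \eqref{tail}, its norm is at most $(C/n)^n\le\eps$. Both impedances
are real, belong to $\A$ and are at least $\frac12$. Finally,
\[
\|\lambda_1-\lambda_2\|_{L^\infty(\partial D)}\ge c\rho^s-\kappa
\ge c\,n^{-s(\vartheta+3\epsilon)}\ge L^{-s\theta'} .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{Al} G. S. Alberti, \emph{Non-zero constraints in elliptic PDE with
random boundary values and applications to hybrid inverse problems},
arXiv:2205.00994.
\bibitem{ARRV} G. Alessandrini, L. Rondi, E. Rosset, S. Vessella, \emph{The
stability for the Cauchy problem for elliptic equations}, Inverse Problems 25
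(2009), 123004.
\bibitem{ASV} G. Alessandrini, E. Sincich, S. Vessella, \emph{Stable
determination of surface impedance on a rough obstacle by far field data},
Inverse Probl. Imaging 7 (2013); arXiv:1207.5421.
\bibitem{BH} M. Bebendorf, W. Hackbusch, \emph{Existence of $\mathcal
H$-matrix approximants to the inverse FE-matrix of elliptic operators with
$L^\infty$-coefficients}, Numer. Math. 95 (2003), 1--28.
\bibitem{BCJ} M. Bellassoued, M. Choulli, A. Jbalia, \emph{Stability of the
determination of the surface impedance of an obstacle from the scattering
amplitude}, Math. Methods Appl. Sci. 36 (2013); arXiv:1201.2552.
\bibitem{Bo} L. Bourgeois, \emph{About stability and regularization of
ill-posed elliptic Cauchy problems: the case of $C^{1,1}$ domains}, ESAIM
Math. Model. Numer. Anal. 44 (2010), 715--735.
\bibitem{BD} L. Bourgeois, J. Dard\'e, \emph{About stability and
regularization of ill-posed elliptic Cauchy problems: the case of Lipschitz
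domains}, Appl. Anal. 89 (2010).
\bibitem{Bu} I. Bushuyev, \emph{Stability of recovering the near-field wave
from the scattering amplitude}, Inverse Problems 12 (1996), 859--867.
\bibitem{CK} D. Colton, R. Kress, \emph{Inverse Acoustic and Electromagnetic
Scattering Theory}, Springer.
\bibitem{DR} M. Di Cristo, L. Rondi, \emph{Examples of exponential instability
for elliptic inverse problems}, arXiv:math/0303126.
\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, Springer.
\bibitem{Is} V. Isakov, \emph{Stability estimates for obstacles in inverse
scattering}, J. Comput. Appl. Math. 42 (1992), 79--88.
\bibitem{KRS} H. Koch, A. R\"uland, M. Salo, \emph{On instability mechanisms
for inverse problems}, arXiv:2012.01855.
\bibitem{KT} H. Koch, D. Tataru, \emph{Carleman estimates and unique
continuation for second-order elliptic equations with nonsmooth coefficients},
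Comm. Pure Appl. Math. 54 (2001), 339--360.
\bibitem{La} C. Labreuche, \emph{Stability of the recovery of surface
impedances in inverse scattering}, J. Math. Anal. Appl. 231 (1999), 161--176.
\bibitem{Ma} N. Mandache, \emph{Exponential instability in an inverse problem
for the Schr\"odinger equation}, Inverse Problems 17 (2001), 1435--1444.
\bibitem{Ni} R. Nittka, \emph{Regularity of solutions of linear second order
elliptic and parabolic boundary value problems on Lipschitz domains},
J. Differential Equations 251 (2011), 860--880.
\bibitem{Sic} J. Siciak, \emph{Holomorphic continuation of harmonic
functions}, Ann. Polon. Math. 29 (1974), 67--73.
\bibitem{Si} E. Sincich, \emph{Stable determination of the surface impedance
of an obstacle by far field measurements}, SIAM J. Math. Anal. 38 (2006),
434--451; arXiv:math/0505286.
\end{thebibliography}
\end{document}
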